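\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Self-crossing paths of length three in simple topological graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an $n$-vertex simple topological graph in which no path of length three crosses itself has $O(n\log^3 n)$ edges. The previous bound was $O(n^{3/2})$, and there are straight-line examples with $\Omega(n\log n)$ edges. For simple drawings, this settles a problem left open by Pach, Pinchasi, Tardos, and T\'oth, up to a factor of $\log^2 n$.
\end{abstract}

\section{Introduction}

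By Euler's formula, a graph drawn in the plane without crossings has fewer than three times as many edges as vertices. Many problems in geometric graph theory ask how much of this survives when only certain patterns of crossings are forbidden. One natural choice is to forbid crossings between edges that are close to each other in the graph. Conditions of this type are useful elsewhere in discrete geometry. For example, the study of drawings with no self-crossing 4-cycle led to better bounds for cutting pseudo-circles and for point-circle incidences \cite{marcus, janzer}. This paper is about drawings in which two edges never cross if a third edge joins them.

In a \emph{topological graph}, the vertices are distinct points of the plane, and each edge is a Jordan arc that joins two vertices and avoids all the others. There are no loops or parallel edges. We make the usual assumptions that two edges have finitely many common points, that each common interior point is a proper crossing, and that three edges never cross at the same point. The graph is \emph{simple} if any two edges have at most one common point, counting a shared endpoint. It is \emph{geometric} if its edges are line segments. A path $v_1v_2v_3v_4$ in a simple topological graph is \emph{self-crossing} if $v_1v_2$ crosses $v_3v_4$. We call a topological graph \emph{locally plane} if no path with at most three edges crosses itself.

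In 2004, Pach, Pinchasi, Tardos, and T\'oth \cite{pptt} proved that the maximum number of edges in a locally plane geometric graph on $n$ vertices is $\Theta(n\log n)$. Tardos \cite{tardos} later showed that the number of edges can be superlinear even if all self-crossing paths up to any fixed length are excluded. The upper bound of \cite{pptt} extends to $x$-monotone edges. Without monotonicity, the same paper obtained only $O(n^{3/2})$, and left open whether a near-linear bound holds. The bound $O(n^{3/2})$ now also follows from the theorem of Janzer, Janzer, Methuku, and Tardos \cite{janzer} on drawings with no self-crossing 4-cycle, which sharpened results of Pinchasi and Radoi\v{c}i\'c \cite{pinchasi} and of Marcus and Tardos \cite{marcus}. That route cannot lead further, because a graph with $\Omega(n^{3/2})$ edges need not contain any 4-cycle. To our knowledge, nothing better was known for simple topological graphs. We show that for them the right exponent is 1.

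\begin{theorem}
\label{main}
Every locally plane simple topological graph on $n$ vertices has $O(n\log^3 n)$ edges.
\end{theorem}

Geometric graphs are simple, so Theorem~\ref{main} is tight up to a factor of $\log^2 n$. We do not close this remaining gap, and our proof does not apply to drawings that are not simple.

The crossing lemma \cite{ajtai, leighton} guarantees $\Omega(m^3/n^2)$ crossings in every drawing with $n$ vertices and $m\geq 4n$ edges. Theorem~\ref{main} implies that in a simple drawing, almost that many crossings occur between edges that are joined by a third edge.

\begin{corollary}
\label{many}
There is a constant $C$ such that every simple topological graph with $n\geq 2$ vertices and $m\geq Cn\log^3n$ edges has $\Omega\left(m^3/(n^2\log^6n)\right)$ self-crossing paths of length three.
\end{corollary}

This is also tight up to the logarithmic factor, since a regular graph has at most $4m^3/n^2$ paths of length three altogether.

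Our method comes from Suk's proof \cite{suk} that complete simple topological graphs contain many disjoint edges. Suk regards the topological triangles through a fixed vertex as a set system on the other vertices. A theorem of Chazelle and Welzl \cite{welzl} gives him a matching in which every set stabs few pairs, and a parity argument converts unstabbed pairs into disjoint edges. We use this link between stabbing and disjointness in the opposite direction, with triangles standing on a fixed curve. A locally plane graph comes with many disjoint edges. By a parity argument, they produce a graph with low stabbing number, so we do not need the Chazelle--Welzl theorem to find one. This auxiliary graph has nearly as many edges as there are edges crossing the curve, and its low stabbing number forces it to be sparse.

All logarithms are binary unless a base is shown. After applying a homeomorphism of the plane, we may assume that all arcs are polygonal.

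\section{Stabbing by closed curves}

Let $Z$ be a closed polygonal curve, which may cross or retrace itself. A point not on $Z$ is \emph{inside} $Z$ if a generic path from it to infinity crosses $Z$ an odd number of times, counted with multiplicity. Otherwise it is \emph{outside} $Z$.

\begin{definition}
The curve $Z$ \emph{stabs} a pair of points unless both are inside $Z$ or both are outside $Z$. If $H$ is a multigraph whose vertices are points, the \emph{stabbing number} of $H$ with respect to $Z$ is the number of edges of $H$ whose pair of endpoints is stabbed by $Z$.
\end{definition}

In particular, two points off $Z$ are not stabbed if some path between them crosses $Z$ an even number of times.

The first lemma supplies closed curves that split a point set evenly. It is a mod 2 version of the fundamental cycle lemma of Lipton and Tarjan \cite{lipton}. We include a proof because our walks need not form a tree. The vertices of an auxiliary plane graph will be called \emph{nodes}.

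\begin{lemma}
\label{balanced}
Let $\Gamma$ be a connected plane graph without loops or parallel edges, let $X$ be a set of at least $12$ nodes, and let $o$ be a node. For each node $p$, fix a walk $\pi(p)$ in $\Gamma$ from $p$ to $o$. Then there are distinct nodes $p,q$ and an arc $pq$ between them such that
\begin{enumerate}
\item the arc $pq$ is an edge of $\Gamma$, or its interior is disjoint from $\Gamma$, and
\item the closed curve formed by $\pi(p)$, $pq$, and $\pi(q)$ has at most $3|X|/4$ points of $X$ inside it and at most $3|X|/4$ outside it.
\end{enumerate}
\end{lemma}

\begin{proof}
Add edges to $\Gamma$ until every face, including the unbounded one, is a triangle. Assign each point of $X$ to one of its incident faces. The \emph{weight} of a set of faces is the number of points assigned to its members. A single face has weight at most $3\leq |X|/4$.

For each edge $e=pq$ of the triangulation, the closed curve $Z(e)$ formed by $\pi(p)$, $e$, and $\pi(q)$ divides the faces into two classes, those inside and those outside. A point of $X$ off $Z(e)$ is on the same side as its assigned face. Hence we are done if, for some $e$, both classes have weight at most $3|X|/4$.

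Otherwise, for every $e$, one class $S(e)$ has weight less than $|X|/4$. Let $\tau$ be a face with edges $e_1,e_2,e_3$. Modulo 2, the sum $Z(e_1)+Z(e_2)+Z(e_3)$ is the boundary of $\tau$, since each of the three walks occurs twice. So the symmetric difference of $S(e_1),S(e_2),S(e_3)$ is either $\{\tau\}$ or the set of all other faces. Its weight is less than $3|X|/4$, which excludes the second option. Thus
$$S(e_1)\,\triangle\, S(e_2)\,\triangle\, S(e_3)=\{\tau\}.$$
Take the symmetric difference of these identities over all faces $\tau$. Every edge borders two faces, so the left side is empty. The right side is the set of all faces, a contradiction.
\end{proof}

The second lemma is the usual divide-and-conquer estimate.

\begin{lemma}
\label{recursion}
Let $H$ be a loopless multigraph on $n\geq 1$ vertices. Suppose that every set $X$ of at least two vertices can be partitioned into parts of size at most $3|X|/4$ so that at most $K|X|$ edges join different parts. Then $H$ has at most $Kn\log_{4/3}n$ edges.
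\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. If the parts of $V(H)$ have sizes $n_1,n_2,\ldots$, then the number of edges is at most
$$Kn+\sum_i Kn_i\log_{4/3}n_i\leq Kn+Kn(\log_{4/3}n-1)=Kn\log_{4/3}n.$$
\end{proof}

\section{Proof of Theorem~\ref{main}}

Most of the work concerns graphs whose edges all cross one curve. Reductions to this case were used for quasi-planar graphs by Valtr \cite{valtr} and by Fox, Pach, and Suk \cite{fox}.

\begin{lemma}
\label{onecurve}
Let $G$ be a locally plane simple topological graph on $n$ vertices. Suppose that a Jordan arc $\gamma$ crosses every edge exactly once and contains no vertex or crossing point of $G$. Then $G$ has $O(n\log^2n)$ edges.
\end{lemma}

Fix such $G$ and $\gamma$, and let $m>n$ be the number of edges. Orient $\gamma$. It cuts each edge into two halves, one arriving at $\gamma$ from the left and one from the right. We call the corresponding ends of the edge its \emph{left endpoint} and its \emph{right endpoint}. The same vertex may be the left endpoint of some edges and the right endpoint of others.

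We start by pairing up adjacent edges that are close together along $\gamma$.

\begin{lemma}
\label{pairs}
After possibly reversing $\gamma$, there is a family $\mathcal{P}$ of at least $(m-n)/(4\lceil\log m\rceil)$ pairs of edges, with no edge in two pairs, such that the following holds for each $\{e,e'\}\in\mathcal{P}$.
\begin{enumerate}
\item The edges $e$ and $e'$ have the same right endpoint.
\item Among the edges used in $\mathcal{P}$ that meet the closed subarc of $\gamma$ between $e$ and $e'$, no three have the same left endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the edges $1,\ldots,m$ along $\gamma$. For $0\leq j\leq\lceil\log m\rceil$, a \emph{block of level $j$} is the set of edges whose numbers lie in $(i2^j,(i+1)2^j]$ for some integer $i\geq 0$. Say that two edges \emph{clash} if they have the same left endpoint or the same right endpoint.

Working upwards from level 0, we choose a subset $M(I)$ of each block $I$ in which no two edges clash. At level 0, let $M(I)=I$. If $I$ has level $j\geq 1$ and is the union of the blocks $I_1,I_2$ of level $j-1$, start with $M(I_1)\cup M(I_2)$. While this set contains two clashing edges, remove both and record them as a pair of level $j$. Let $M(I)$ be what remains.

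At most $n$ edges remain at the top level, so at least $(m-n)/2$ pairs are recorded. Classify them by their level and by whether their common endpoint is left or right, and let $\mathcal{P}$ be the largest class. It has the required size, and reversing $\gamma$ if necessary gives the first property.

Each pair of $\mathcal{P}$ lies in one block $I$ of the chosen level. All edges of $I$ used in $\mathcal{P}$ belong to $M(I_1)\cup M(I_2)$, so no three of them have the same left endpoint. This gives the second property.
\end{proof}

From now on, we keep only the left halves of the edges used in $\mathcal{P}$, and call them \emph{legs}. Each leg joins a vertex to a point of $\gamma$, its \emph{foot}. Two legs are \emph{partners} if their edges form a pair of $\mathcal{P}$. Let $V$ be the set of vertices that have a leg.

Pass to the sphere and cut it open along $\gamma$. The result is a closed disk bounded by a left copy and a right copy of $\gamma$. By sending a point of the right copy to infinity, we may assume that the legs lie in the upper half-plane and that the left copy of $\gamma$ is a segment $B$ of the $x$-axis. Each leg meets the axis only at its foot, and the feet are distinct points of $B$.

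Now we define the triangles. Let $\ell_1,\ldots,\ell_k$ be the legs at a vertex $v$, in the order of their feet. They meet only at $v$. For $1\leq i<k$, let $\Delta_i$ be the closed region bounded by $\ell_i$, $\ell_{i+1}$, and the segment between their feet. Call $\ell_i$ an \emph{inner} leg if $3\leq i\leq k-2$, and in that case set
$$T(\ell_i)=\Delta_{i-2}\cup\Delta_{i-1}\cup\Delta_i\cup\Delta_{i+1}.$$
Thus $T(\ell_i)$ is a triangle with apex $v$ and base on $B$. Its \emph{walls} are $\ell_{i-2}$ and $\ell_{i+2}$, and $\ell_i$ separates one wall from the other within the triangle. A point other than $v$ lies in at most two of the regions $\Delta_i$, and if it lies in two then they are consecutive. Therefore
\begin{equation}
\label{five}
\textnormal{each point other than $v$ lies in $T(\ell)$ for at most five inner legs $\ell$ at $v$.}
\end{equation}

Let $H$ be the multigraph on $V$ with one edge $vv'$ for each pair of partners $\ell,\ell'$ that are both inner, where $\ell$ is a leg at $v$ and $\ell'$ is a leg at $v'$. Since $G$ has no parallel edges, $H$ has no loops. At most four legs at each vertex are not inner, so
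\begin{equation}
\label{large}
|E(H)|\geq|\mathcal{P}|-4n.
\end{equation}
The next lemma is the only place where we use that $G$ is locally plane.

\begin{lemma}
\label{trapped}
Let $\ell$ be an inner leg at $v$, and let its partner $\ell'$ be a leg at $v'$. Then $\ell'$ is disjoint from all legs at $v$. Moreover, $T(\ell)$ contains $\ell'$ and the segment between the feet of $\ell$ and $\ell'$.
\end{lemma}

\begin{proof}
The legs $\ell$ and $\ell'$ are halves of edges $vu$ and $v'u$. Any leg at $v$ is a half of some edge $vw$. If $w\notin\{u,v'\}$, then $wvuv'$ is a path, so $vw$ and $v'u$ are disjoint. If $w\in\{u,v'\}$, then by simplicity these two edges meet only at $w$, which is not on the leg at $v$. This proves the first statement.

By the second property in Lemma~\ref{pairs}, at most one leg at $v$ has its foot strictly between the feet of $\ell$ and $\ell'$. Hence the foot of $\ell'$ is an interior point of the base of $T(\ell)$. The leg $\ell'$ enters $T(\ell)$ there, and it cannot leave, because it misses both walls and does not return to the axis.
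\end{proof}

In particular, $v'\in T(\ell)$. By (\ref{five}), any two vertices are joined by at most five edges of $H$.

For $X\subset V$, let $\Gamma_X$ be the union of $B$ and all legs at vertices of $X$. A \emph{quadrilateral over $X$} is a closed curve made of at most four arcs, its \emph{sides}, where each side is contained in $B$, or is contained in a leg at a vertex of $X$, or has its interior disjoint from $\Gamma_X$. The endpoints of the sides are the \emph{corners}. Different sides are allowed to intersect.

\begin{lemma}
\label{stab}
For every $X\subset V$ and every quadrilateral $Q$ over $X$, the stabbing number of $H[X]$ with respect to $Q$ is at most $40|X|$.
\end{lemma}

\begin{proof}
Call an edge of $H[X]$ with legs $\ell,\ell'$ \emph{spoiled} if $T(\ell)\cup T(\ell')$ contains a corner of $Q$. Fix a corner $z$. By (\ref{five}), it lies in $T(\ell)$ for at most $5|X|$ inner legs $\ell$ at vertices of $X\setminus\{z\}$. If $z$ is itself a vertex of $X$, then it is incident to at most $5|X|$ edges of $H[X]$. So each corner spoils at most $10|X|$ edges, and at most $40|X|$ edges are spoiled in all.

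Let $vv'$ be an unspoiled edge, with legs $\ell$ at $v$ and $\ell'$ at $v'$. We show that $Q$ does not stab it. A vertex of $X$ that lies on $Q$ must be a corner, so $v$ and $v'$ are off $Q$.

We claim that a side $f$ contained in a leg $h$ meets both of $\ell,\ell'$ or neither. The ends of $f$ are outside $T(\ell)\cup T(\ell')$, so $h\neq\ell,\ell'$. Suppose that $f$ meets $\ell'$. By Lemma~\ref{trapped}, $h$ is not a leg at $v$, and the meeting point is in the interior of $T(\ell)$. Follow $f$ from this point in both directions until it first reaches the boundary of $T(\ell)$. The two points reached are interior points of $f$, so they are not on $B$ and must lie on the walls. Since $G$ is simple, $h$ meets each wall at most once. Thus $f$ runs through $T(\ell)$ from one wall to the other, and so it meets $\ell$. The converse follows by exchanging the roles of $\ell$ and $\ell'$, which proves the claim. If $f$ meets both legs, then it properly crosses each of them exactly once.

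Let $\sigma$ be the segment between the feet of $\ell$ and $\ell'$. By Lemma~\ref{trapped}, it contains no corner. Hence every side of $Q$ that is not contained in $B$ is at positive distance from $\sigma$. Consider the path that follows $\ell$ from $v$ almost to its foot, runs just above $\sigma$, and follows $\ell'$ up to $v'$. This path avoids the sides contained in $B$ and the sides whose interiors are disjoint from $\Gamma_X$. By the claim, it crosses each remaining side either twice or not at all. Therefore $Q$ does not stab $vv'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{onecurve}]
We check that $H$ satisfies the hypothesis of Lemma~\ref{recursion} with $K=40$. If $2\leq|X|<12$, split $X$ into singletons. At most $5\binom{|X|}{2}\leq 25|X|$ edges join different parts.

If $|X|\geq 12$, view $\Gamma_X$ as a plane graph whose nodes are the points of $X$, the crossings, the feet, and the ends of $B$. It is connected, and by simplicity it has no parallel edges. Let $o$ be an end of $B$. For a node $p$ on $B$, let $\pi(p)$ follow $B$ to $o$. For any other node $p$, let $\pi(p)$ follow a leg from $p$ to its foot and then follow $B$ to $o$.

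Take the closed curve given by Lemma~\ref{balanced}, and cancel the portion of $B$ shared by $\pi(p)$ and $\pi(q)$. This does not change the side of any point of $X$. What remains is a quadrilateral $Q$ over $X$, consisting of the arc $pq$, at most two pieces of legs, and at most one piece of $B$. Partition $X$ into the points inside $Q$, the points outside $Q$, and a singleton for each point on $Q$. All parts have size at most $3|X|/4$. By Lemma~\ref{stab}, at most $40|X|$ edges join different parts.

Now Lemmas~\ref{recursion} and \ref{pairs}, together with (\ref{large}), give
$$\frac{m-n}{4\lceil\log m\rceil}\leq|\mathcal{P}|\leq 40n\log_{4/3}n+4n.$$
Since $m\leq n^2$, we conclude that $m=O(n\log^2n)$.
\end{proof}

To remove the assumption that one curve crosses all edges, we apply Lemma~\ref{balanced} a second time. The walks will follow shortest paths, as in the separators of Lipton and Tarjan \cite{lipton} and Thorup \cite{thorup}.

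\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a locally plane simple topological graph on $n\geq 2$ vertices. It suffices to verify the hypothesis of Lemma~\ref{recursion} for $G$ with $K=O(\log^2n)$. Given $X\subset V(G)$, regard $G[X]$ as a subset of the plane and treat each of its connected components separately. Let $Y$ be the vertex set of one component. We will partition $Y$ into singletons and sets of size at most $3|Y|/4$ so that $O(|Y|\log^2n)$ edges join different parts. If $|Y|<12$, singletons will do, so assume that $|Y|\geq 12$.

The \emph{star} of $v\in Y$ is the union of the edges of $G[Y]$ at $v$. Join two vertices of $Y$ if their stars intersect. The resulting auxiliary graph is connected. Fix $o\in Y$, let $L_i$ be the set of vertices at distance $i$ from $o$ in this graph, and set
$$N_i=|L_{i-1}|+|L_i|+|L_{i+1}|,$$
where $L_{-1}=\emptyset$. Then $\sum_iN_i\leq 3|Y|$.

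Let $\Gamma$ be the plane graph obtained from $G[Y]$ by placing a node at every crossing. It is connected and has no parallel edges. For a node $p$, choose a vertex $v_k\in L_k$ whose star contains $p$, and a path $v_k,v_{k-1},\ldots,v_0=o$ in the auxiliary graph with $v_i\in L_i$. The walk $\pi(p)$ goes along an edge from $p$ to $v_k$, then along an edge at $v_k$ to a node in the star of $v_{k-1}$, then along an edge to $v_{k-1}$, and so on. For each $i$, this uses pieces of at most two edges chosen at $v_i$.

Let $Z$ be the closed curve given by Lemma~\ref{balanced}. Partition $Y$ into the points inside $Z$, the points outside $Z$, and a singleton for each point on $Z$. Let $F$ consist of the edges of $G[Y]$ used by $\pi(p)$ and $\pi(q)$, together with the edge containing the arc $pq$ if there is one. We can write $F=\bigcup_iF_i$, where $|F_i|\leq 5$ and every edge of $F_i$ has an endpoint in $L_i$. An edge that joins different parts meets $Z$, and therefore meets an edge of $F$.

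Fix $\gamma\in F_i$. If an edge $xy$ of $G[Y]$ meets $\gamma$, then the stars of both $x$ and $y$ meet the star of a vertex in $L_i$. Hence $x,y\in L_{i-1}\cup L_i\cup L_{i+1}$. At most $2N_i$ such edges share an endpoint with $\gamma$. All the others cross $\gamma$ exactly once, and by Lemma~\ref{onecurve} there are $O(N_i\log^2n)$ of them. Summing over $F$, the number of edges that join different parts is at most
$$\sum_i 5\cdot O(N_i\log^2n)=O(|Y|\log^2n),$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{many}]
Let $M=cn\log^3n$ be the bound in Theorem~\ref{main}, and take $C=2c$. Let $s$ be the number of self-crossing paths of length three. Keep each edge independently with probability $\rho=2M/m\leq 1$, and then delete one edge from each surviving self-crossing path of length three. The result is locally plane, so taking expectations gives $\rho m-\rho^3s\leq M$. Hence $s\geq M/\rho^3=m^3/(8M^2)$.
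\end{proof}

\section{Concluding Remarks}

\begin{enumerate}

\item \textbf{The logarithmic factors.} One logarithm in Theorem~\ref{main} comes from choosing a level in Lemma~\ref{pairs}, and the other two come from the two uses of Lemma~\ref{recursion}. We know of no locally plane simple topological graphs with more than order $n\log n$ edges. Whether $O(n\log n)$ is the true bound remains open, even in the setting of Lemma~\ref{onecurve}.

\item \textbf{Separators.} The proof of Theorem~\ref{main} also shows that an $n$-vertex locally plane simple topological graph can be broken into components with at most $3n/4$ vertices each by deleting $O(n\log^2n)$ edges.

\item \textbf{Drawings that are not simple.} In Lemma~\ref{stab}, simplicity prevents a side of $Q$ from entering and leaving a triangle through the same wall. This step fails as soon as two edges may cross twice. For arbitrary locally plane topological graphs, the best bounds we know are still $\Omega(n\log n)$ and $O(n^{3/2})$.

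\end{enumerate}

\end{document}
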